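\documentclass[a4paper,12pt,oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}
\newtheorem*{Cor}{Corollary}

\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\mybox}{\mathbin{\scriptstyle\Box}}
\newcommand{\VN}{\mathit{VN}}
\newcommand{\Zt}{\mathfrak Z_t}
\newcommand{\E}{\mathbb E}

\begin{document}
\title[The centre of the bidual of $A(G)$]{A short proof of Losert's theorem
on the centre of the bidual of $A(G)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a discrete group with a free subgroup $F_r$, $2\le r<\infty$.
Losert proved that the bidual of the radial algebra $A_\#(F_r)$ lies in the
topological centre of $A(G)''$, so that this centre exceeds $A(G)$. We obtain
the inclusion, and the Arens regularity of the radial algebras, from one
weighted inequality, which is proved by summing a geometric series. A separate
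argument shows that the centre exceeds $A(G)$ for every non-amenable discrete
group.
\end{abstract}

\maketitle

The first {\it Arens product} extends the multiplication of a Banach algebra
$A$ to its bidual. If $\Phi,\Psi\in A''$ are the weak* limits of bounded nets
$(a_i)$, $(b_j)$ in $A$, then
\[
\Phi\mybox\Psi=\lim_i\lim_j a_ib_j
\]
in the weak* topology (see \cite[Sec.\,2.6]{D}). Equivalently,
$\langle\Phi\mybox\Psi,f\rangle=\langle\Phi,\Psi\cdot f\rangle$ for $f\in A'$,
where $\langle\Psi\cdot f,a\rangle=\lim_j\langle f,ab_j\rangle$. The product is
always weak* continuous in $\Phi$. Those $\Phi$ for which it is also weak*
continuous in $\Psi$ form the {\it topological centre} $\Zt(A'')$, and
{\it Arens regularity} means that $\Zt(A'')=A''$. An element commuting with all
of $A''$ therefore belongs to $\Zt(A'')$. We regard $A$, and the bidual of any
closed subalgebra of $A$, as subalgebras of $A''$.

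\medskip
Throughout, $G$ is a discrete group and $\rho$ is its left regular
representation on $l^2(G)$. The functions $v(g)=(\rho(g)\xi,\eta)$, with
$\xi,\eta\in l^2(G)$, make up the Fourier algebra $A(G)$. Multiplication is
pointwise, and $\|v\|$ is the infimum of $\|\xi\|_2\|\eta\|_2$ over all such
expressions for $v$. The dual space is the von Neumann algebra $\VN(G)$
generated by $\rho$, with $\langle\rho(g),v\rangle=v(g)$. The dual of the
$C^*$-algebra generated by $\rho$ is the function algebra $B_\rho(G)$, whose
unit ball is the pointwise closure of the unit ball of $A(G)$. For these facts
see \cite{E}. The centre problem for amenable $G$ was solved by Lau and Losert;
we shall need their result only for the final Corollary.

\begin{Thm}[{\cite[Th.\,6.5\,(i)]{LL}}]
$\Zt(A(G)'')=A(G)$ for every amenable discrete group $G$.
\end{Thm}

Let $F_r$ be free on $r$ generators, $2\le r<\infty$, with word length $|g|$.
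A function on $F_r$ is {\it radial} if it depends only on $|g|$. The radial
functions in $A(F_r)$ and $B_\rho(F_r)$ form closed subalgebras $A_\#(F_r)$ and
$B_{\#,\rho}(F_r)$. When $F_r$ is a subgroup of $G$, extension by zero embeds
$A(F_r)$ isometrically in $A(G)$. The next two theorems are due to Losert and
carry the same numbers in \cite{Lo}. Theorem~3 is the main result of that
paper.

\begin{Thm}
Let $2\le r<\infty$. Both $A_\#(F_r)$ and $B_{\#,\rho}(F_r)$ are Arens regular.
The left and the right annihilator of $A_\#(F_r)''$ are equal to
\[
J=\{\Phi\in A_\#(F_r)'':\ \Phi\mybox A_\#(F_r)=(0)\},
\]
and $A_\#(F_r)''/J$ is isomorphic to $B_{\#,\rho}(F_r)$.
\end{Thm}

\begin{Thm}
Let $F_r$, $2\le r<\infty$, be a subgroup of the discrete group $G$. Then
$A_\#(F_r)''\subseteq\Zt(A(G)'')$, and $\Zt(A(G)'')\ne A(G)$.
\end{Thm}

Losert shows that the products $uv$, with $u$ and $v$ in the unit balls of
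$A_\#(F_r)$ and $A(G)$, form a relatively compact subset of $l^2(F_r)$. This
rests on two results from the harmonic analysis of free groups \cite{FP}: the
best pointwise bound for radial elements is given by a spherical function, and
averaging over spheres is a contraction of $A(F_r)$. A variant
\cite[Rem.\,1]{Lo} invokes Haagerup's inequality \cite{H}. We keep Losert's
idea of placing the products in $l^2$, but need none of these results. The
elementary estimate of Lemma~1, applied once to $u$ and once to $v$, shows that
the products are bounded in $l^2$, and boundedness suffices to interchange the
two limits.

The last assertion of Theorem~3 holds without any free subgroup. This case was
left open in \cite[Rem.\,7]{Lo}, and I know of no earlier solution.

\begin{Thm}
For every non-amenable discrete group $G$ there is $\Phi\in A(G)''\setminus A(G)$
with $\Phi\mybox A(G)''=(0)$. Consequently $\Zt(A(G)'')\ne A(G)$.
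\end{Thm}

\noindent
We prove Theorem~3 first, then Theorem~2. Neither proof uses Theorem~4, which
comes last.

\medskip
Some notation will be needed. For $\Phi\in A(G)''$ put
$\widehat\Phi(g)=\langle\Phi,\rho(g)\rangle$. A net in $A(G)$ that converges
weak* to $\Phi$ converges pointwise to $\widehat\Phi$. We have
$|v(g)|\le\|v\|$ for $v\in A(G)$. Every $v\in l^2(G)$ belongs to $A(G)$, with
$\|v\|\le\|v\|_2$, because $v(g)=(\rho(g)\delta_e,\bar v)$. Let
$\tau(x)=(x\delta_e,\delta_e)$ be the canonical faithful trace of $\VN(G)$.
Each $x\in\VN(G)$ determines $\omega_x\in A(G)$ by
$\langle T,\omega_x\rangle=\tau(xT)$, and
\[
\omega_x(g)=\tau(x\rho(g))=\overline{(x^*\delta_e)(g)},\qquad
\|\omega_x\|=\tau(|x|).
\]
Until the end of the proof of Theorem~2 we assume $F_r\subseteq G$. We write
$q=2r-1\ge3$ and $t=q^{-2/3}$, and $\chi_n$ is the indicator function of
$\{g\in F_r:|g|=n\}$.

\begin{Lem}
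There is a constant $C$, depending only on $r$, such that
\[
\sum_{g\in F_r}t^{|g|}\,|v(g)|\le C\,\|v\|\qquad(v\in A(G)).
\]
\end{Lem}

\begin{proof}
Restriction to $F_r$ is a contraction from $A(G)$ to $A(F_r)$ (split $l^2(G)$
along the right cosets of $F_r$), so let $G=F_r$. Define $D$ on $l^2(F_r)$ by
$D\delta_e=0$ and $D\delta_x=\delta_{x'}$, where $x'$ is the reduced word $x$
with its first letter removed. The map $x\mapsto x'$ is at most $(q+1)$-to-one,
so $\|D\|^2\le q+1$. Since $(1+1/q)^3\le(4/3)^3<q$, we have $t^2(q+1)<1$. Hence
\[
S=\sum_{k\ge0}t^kD^k
\]
is a bounded operator, and its matrix entries are non-negative.

Given $x,y\in F_r$, let $z$ be their longest common final segment and write
$x=az$, $y=bz$. Then $D^{|a|}\delta_x=\delta_z=D^{|b|}\delta_y$ and
$|xy^{-1}|=|a|+|b|$. Therefore $t^{|xy^{-1}|}\le(S\delta_y,S\delta_x)$. For
$v(g)=(\rho(g)\xi,\eta)$ this gives
\[
\sum_g t^{|g|}|v(g)|\le\sum_{x,y}t^{|xy^{-1}|}\,|\xi(y)|\,|\eta(x)|
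\le\bigl(S|\xi|,S|\eta|\bigr)\le\|S\|^2\|\xi\|_2\|\eta\|_2 .\qedhere
\]
\end{proof}

\begin{Rem}
The inequality itself is well known; it follows, for example, from \cite{H}.
The letter-removing operator and its resolvent are borrowed from Pytlik and
Szwarc \cite{PS}, who used them to construct uniformly bounded representations.
\end{Rem}

\begin{Pro}
$\|uv\|_2^2\le C^3\|u\|^2\|v\|^2$ for $u\in A_\#(F_r)$ and $v\in A(G)$.
\end{Pro}

\begin{proof}
Let $\|u\|,\|v\|\le1$ and $g\in F_r$. There are at least $q^{|g|}$ words of
length $|g|$, and $u$ is constant on them. Lemma~1, applied to $u$, gives
$(qt)^{|g|}|u(g)|\le C$. As $(qt)^{-2}=t$, this says $|u(g)|^2\le C^2t^{|g|}$.
Now use $|v|^2\le|v|$ and apply Lemma~1 to $v$:
\[
\|uv\|_2^2\le C^2\sum_{g\in F_r}t^{|g|}|v(g)|\le C^3 .\qedhere
\]
\end{proof}

The next lemma will supply an element of $A_\#(F_r)''$ outside $A(G)$. Put
$h=\sum_{|s|=1}\rho(s)$, a self-adjoint element of $\VN(G)$.

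\begin{Lem}
The spectrum of $h$ is infinite. For each non-zero spectral projection $P$ of
$h$, the function $u_P=\omega_P/\tau(P)$ is an element of $A_\#(F_r)$ of norm
one.
\end{Lem}

\begin{proof}
We have $h\chi_0=\chi_1$, \ $h\chi_1=\chi_2+2r\chi_0$ \ and \
$h\chi_n=\chi_{n+1}+q\chi_{n-1}$ for $n\ge2$. Thus
\begin{equation}\label{tri}
h^n\delta_e\in\chi_n+\operatorname{span}\{\chi_m:m<n\}.
\end{equation}
So no non-zero polynomial annihilates $h$, and its spectrum is infinite. The
closed span of the $\chi_n$ in $l^2(G)$ is invariant under $h$, hence under
$P$. It therefore contains $P\delta_e=\overline{\omega_P}$. Finally,
$\|\omega_P\|=\tau(P)$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Let $\Phi\in A_\#(F_r)''$ and $\Psi\in A(G)''$ be the weak* limits of bounded
nets $(u_i)$ in $A_\#(F_r)$ and $(v_j)$ in $A(G)$. By Proposition~1, all the
products $u_iv_j$ lie in one closed ball of $l^2(G)$. This ball is closed under
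pointwise limits. Within it, pointwise convergence implies weak convergence in
$l^2(G)$, and hence in $A(G)$. Both iterated limits can thus be computed
pointwise:
\begin{equation}\label{prod}
\Phi\mybox\Psi=\lim_i\lim_j u_iv_j=\widehat\Phi\,\widehat\Psi
=\lim_j\lim_i v_ju_i=\Psi\mybox\Phi .
\end{equation}
This proves $\Phi\in\Zt(A(G)'')$.

By Lemma~2, $h$ has a sequence $(P_k)$ of mutually orthogonal non-zero spectral
projections. Let $\Phi\in A_\#(F_r)''$ be a weak* cluster point of $(u_{P_k})$.
Then $\langle\Phi,P_j\rangle=0$ for every $j$, whereas
$\langle\Phi,\sum_jP_j\rangle=1$. So $\Phi$ is not weak* continuous on
$\VN(G)$, that is, $\Phi\notin A(G)$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Take $G=F_r$. By \eqref{prod}, $A_\#(F_r)''$ is commutative, so $A_\#(F_r)$ is
Arens regular. Lemma~1 passes to $v\in B_\rho(F_r)$ by pointwise limits. The
proofs of Proposition~1 and of \eqref{prod} then apply unchanged with $B_\rho$
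in place of $A$. Hence $B_{\#,\rho}(F_r)$ is Arens regular too.

By Goldstine's theorem and \eqref{prod}, $\Phi\mapsto\widehat\Phi$ is a
contractive homomorphism from $A_\#(F_r)''$ to $B_{\#,\rho}(F_r)$. If
$\widehat\Phi=0$, then \eqref{prod} shows that $\Phi$ annihilates $A_\#(F_r)''$
on both sides. Conversely, if $\Phi$ lies in $J$ or in either annihilator, then
$\widehat\Phi\,\chi_n=0$ for all $n$, so $\widehat\Phi=0$. All three sets thus
equal the kernel of the homomorphism.

It remains to prove surjectivity. Let $X$ be the space of polynomials in $h$.
By \eqref{tri} it contains each of the operators $\sum_{|g|=n}\rho(g)$. Let $f$
be a polynomial, $\lambda$ a point in the spectrum of $h$, and $P$ the spectral
projection of an open interval about $\lambda$. As the interval shrinks,
$\langle f(h),u_P\rangle\to f(\lambda)$. By Lemma~2, restriction therefore
embeds $X$ isometrically in $A_\#(F_r)'$. Any $b\in B_{\#,\rho}(F_r)$ defines a
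bounded functional on $X$, which the Hahn--Banach theorem extends to some
$\Phi\in A_\#(F_r)''$. The radial functions $\widehat\Phi$ and $b$ have the
same sum over each sphere, so $\widehat\Phi=b$.
\end{proof}

\medskip
We turn to Theorem~4, and no longer assume that $G$ contains $F_r$. Write
\[
\|u\|_M=\sup\{\|uv\|:\ v\in A(G),\ \|v\|\le1\}
\]
for the multiplier norm of $u\in A(G)$. It satisfies $\|u\|_M\le\|u\|$. It is
invariant under left and right translations, since these are isometric
automorphisms of $A(G)$. For finitely supported $\mu$ let
$\rho(\mu)=\sum_g\mu(g)\rho(g)$. If $\mu=|u|^2$ and
$v(g)=(\rho(g)\xi,\eta)$, then
\[
\|uv\|_2^2\le\|v\|\sum_g\mu(g)|v(g)|
\le\|v\|\,\bigl(\rho(\mu)|\xi|,|\eta|\bigr).
\]
Thus, for finitely supported $u$,
\begin{equation}\label{mult}
\|u\|_M^2\le\|\rho(|u|^2)\| .
\end{equation}
For $x,y\in\VN(G)$ we also use $\|x\|_2=\|x\delta_e\|_2$ and the standard
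inequalities $\tau(|xy|)\le\|x\|_2\|y\|_2$ and
$\|xy\|_2\le\min(\|x\|\,\|y\|_2,\|x\|_2\|y\|)$.

\begin{Pro}
Let $G$ be non-amenable, $P\in\VN(G)$ a non-zero projection and
$\varepsilon>0$. Then there is $y\in P\,\VN(G)P$ with $\|\omega_y\|=1$ and
$\|\omega_y\|_M<\varepsilon$.
\end{Pro}

\begin{proof}
Some finitely generated subgroup of $G$ is non-amenable. By Kesten's theorem
\cite{K}, the uniform probability measure $\nu$ on a finite symmetric
generating set of that subgroup satisfies $\|\rho(\nu)\|<1$. Fix $n$, put
$\mu=\nu^{*2n}$, and let
\[
x=\sum_g\sigma_g\,\mu(g)^{1/2}\rho(g),\qquad y=PxP,
\]
where the $\sigma_g$ are independent uniform random signs. For every choice of
signs, $\|x\|_2=1$ and $|\omega_x|^2=\mu$. So \eqref{mult} gives
$\|\omega_x\|_M\le\|\rho(\nu)\|^n$.

We bound the mean of $\tau(|y|)$ from below by the fourth moment method. Put
$\alpha=\tau(P)$ and $m=\sum_g\nu^{*n}(g)\,\rho(g)P\rho(g)^*$. Since $\nu$ is
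symmetric and $\tau$ is a trace,
\[
\E\,\tau(|y|^2)=\sum_g\mu(g)\,\tau\bigl(P\rho(g)^*P\rho(g)\bigr)
=\tau(m^2)\ge\tau(m)^2=\alpha^2 .
\]
In the expansion of $\E\,\tau(|y|^4)$, a term survives only if its four indices
agree in pairs. There are three pairings, and the trace of a product of
contractions has modulus at most one. Hence
$\E\,\tau(|y|^4)\le3\sum_{g,g'}\mu(g)\mu(g')=3$. For $s\ge0$ and $L>0$ we have
$s^2\le Ls+L^{-2}s^4$. Applying this to $|y|$ with $L=3/\alpha$ yields
$\E\,\tau(|y|)\ge2\alpha^3/9$. Choosing the signs suitably for each $n$, we
obtain $x_n\in\VN(G)$ with
\[
\|x_n\|_2=1,\qquad\|\omega_{x_n}\|_M\to0,\qquad
\|\omega_{Px_nP}\|\ge2\alpha^3/9 .
\]

It now suffices to show that $\|\omega_{Px_nP}\|_M\to0$, for then a multiple of
some $Px_nP$ has the required properties. Given $\delta>0$, choose finite
linear combinations $a,b$ of the $\rho(g)$, first with $\|P-a\|_2\le\delta$ and
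then with $\|a\|\,\|P-b\|_2\le\delta$. From
\[
Px_nP-ax_nb=(P-a)x_nP+ax_n(P-b)
\]
we get $\|\omega_{Px_nP}-\omega_{ax_nb}\|\le2\delta$. The function
$\omega_{ax_nb}$ is a finite linear combination of two-sided translates of
$\omega_{x_n}$, and neither the coefficients nor the translations depend on
$n$. So $\|\omega_{ax_nb}\|_M\to0$, and
$\limsup_n\|\omega_{Px_nP}\|_M\le2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem 4]
Being an infinite-dimensional von Neumann algebra, $\VN(G)$ contains a sequence
$(P_k)$ of mutually orthogonal non-zero projections. Proposition~2 provides
$y_k\in P_k\VN(G)P_k$ with $\tau(|y_k|)=1$ and $\|\omega_{y_k}\|_M<1/k$. In the
polar decomposition $y_k=U_k|y_k|$ we have $U_k\in P_k\VN(G)P_k$. Hence
$T=\sum_kU_k^*$ converges strongly in $\VN(G)$, and
$\langle T,\omega_{y_k}\rangle=\tau(|y_k|)=1$ for all $k$.

Let $\Phi$ be a weak* cluster point of $(\omega_{y_k})$. Then
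$\langle\Phi,T\rangle=1$, so $\Phi\ne0$. For $\Psi\in A(G)''$ we have
$\|\omega_{y_k}\mybox\Psi\|\le\|\Psi\|/k$, and weak* continuity in the first
factor gives $\Phi\mybox\Psi=0$. In particular $\Phi\in\Zt(A(G)'')$. A non-zero
$v\in A(G)$ has $v^2\ne0$, so $\Phi\notin A(G)$.
\end{proof}

\begin{Cor}
For a discrete group $G$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $G$ is amenable.
\item[(ii)] $\Zt(A(G)'')=A(G)$.
\item[(iii)] The linear span of $A(G)''\cdot\VN(G)$ is norm dense in $\VN(G)$.
\end{enumerate}
\end{Cor}

\begin{proof}
Theorem~1 is (i)$\Rightarrow$(ii). By the Hahn--Banach theorem, (iii) fails
exactly when some $\Phi\ne0$ satisfies $\Phi\mybox A(G)''=(0)$. Such a $\Phi$
lies in $\Zt(A(G)'')\setminus A(G)$, which gives (ii)$\Rightarrow$(iii).
Theorem~4 gives (iii)$\Rightarrow$(i).
\end{proof}

\begin{Rem}
The case $P=1$ of Proposition~2 says that $\|\cdot\|$ and $\|\cdot\|_M$ are
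inequivalent on $A(G)$ when $G$ is non-amenable. This is known from the work of
Nebbia \cite{N} and Losert \cite{Lo84}. The use of Khintchine-type estimates
together with Kesten's criterion is also familiar in this context; compare
Bo\.zejko \cite{B}. Inequivalence alone does not prevent all weak* cluster
points of the resulting sequence from being zero. The additional step here is
to carry out the construction inside an arbitrary corner of $\VN(G)$.
\end{Rem}

\begin{Rem}
Hu and Neufang \cite{HN} asked whether (iii) forces a locally compact group to
be amenable. Poulin \cite{P} proved this under the stronger hypothesis that the
span equals $\VN(G)$. The Corollary answers the question for discrete groups.
Theorem~4 does not decide whether $A(G)$ can be Arens regular for an infinite
discrete group, a question recorded as open in \cite{LU}.
\end{Rem}

\end{document}
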